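\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{braket}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\begin{document}

\title{Single-photon routing in 2D waveguide QED: Sharp limits of the quantum Goos-H\"anchen shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A grid of waveguides with an atom at every crossing can release a photon from a row other than the one it entered, an effect called the quantum Goos-H\"anchen (QGH) shift.
Its size has so far been studied numerically, and for single-port injection it was found to be comparable to one waveguide spacing.
Here, we determine how large it can be.
For a uniform open array of $N$ rows, we prove that the backward shift multiplied by its probability has the supremum $N/4+O(\sqrt N)$ over all frequencies, couplings, spacings and numbers of columns.
At reflection probability $S\ge 1/2$, the largest shift is $(1-S)N+O(\sqrt N)$.
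Forward scattering has no such trade-off: an $N\times N$ array can send every port to its mirror image with probability approaching one, which gives the maximal shift $N-1$.
With atomic mirrors at the boundary, the imaging becomes exact and also works in reflection.
For even $N$, our $N$ columns in transmission and $N/2$ columns in reflection are the fewest possible.
For multiple-port injection, a wavepacket can be translated by the number of columns, with an error bound independent of the distance.
\end{abstract}

\maketitle

\emph{Introduction.}
Quantum networks need devices that move single photons between spatial channels with little loss.
Waveguide quantum electrodynamics (WQED) is a natural setting for this task, because one resonant atom can reflect a guided photon completely~\cite{Shen}, and atomic chains add band gaps and long-lived subradiant states~\cite{Sheremet}.
When waveguides are crossed into a two-dimensional (2D) grid with an atom at each node, a photon can also move sideways.
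Studies of such grids have addressed chiral polaritons, bound photon pairs and flat bands~\cite{Marques,Tecer}.

A basic measure of sideways motion is the Goos-H\"anchen shift~\cite{Goos,Artmann}.
For wide classical beams, narrow resonances can make it large, even at unit reflectance~\cite{Wu,Zheng}.
Ke, Peng, Ullah and Lee recently introduced its analogue in 2D WQED, the quantum Goos-H\"anchen (QGH) shift~\cite{Ke}.
They expressed the scattering amplitudes through a Green function and derived the mirror symmetry of the shift.
They also observed numerically that subradiant states enhance the backward shift, which is comparable to one spacing in their $15\times5$ array.
This leaves open whether the shift can grow with the array, and at what cost in probability.
Results for wide beams do not settle the question, since a photon in a single port occupies all transverse momenta at once.

In this letter, we answer both questions analytically.
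We first obtain the scattering matrix of a finite array in closed form.
For single-port injection, we prove that backward scattering obeys a trade-off between shift and probability, and we show that the lattice of Ref.~\cite{Ke} saturates it asymptotically.
We then show that forward scattering can reach the largest shift that the geometry allows, for all ports simultaneously.
Atomic mirrors make this exact and remove the backward trade-off.
Finally, we obtain a giant shift of wavepackets that preserves their shape.
Table~\ref{tab} lists the constructions, and complete proofs are given in Secs.~S1--S7 of the Supplemental Materials.

\begin{table}[b]
\caption{QGH shifts obtained here. The input is port $l$, with mirror image $\bar l=N+1-l$, except in the last line. Arrows denote limits. Entries with $N/2$ columns assume even $N$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Array, output & $N_x$ & Probability & Shift\\ \hline
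Open, backward & $N/2$ & $\to1/2$ & $\to(\bar l-l)/2$\\
Open, forward & $N$ & $\to1$ & $\to\bar l-l$\\
Mirrors, forward & $N+1$ & $1$ & $\bar l-l$\\
Mirrors, backward & $N/2$ & $1$ & $\bar l-l$\\
Open, wavepacket & any & Eq.~\eqref{beam} & $N_x$
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{General formalism.}
We use the model of Ref.~\cite{Ke}.
Identical two-level atoms of frequency $\omega_0$ sit at the crossings $(j,l)$ of $N_x$ vertical waveguides (columns) and $N\ge2$ horizontal waveguides (rows).
A single excitation is governed by
\begin{equation}
\begin{split}
H_{\rm eff}&=\omega_0+H_x\otimes I+I\otimes H_y,\\
(H_s)_{nn'}&=-i\Gamma_s e^{i\varphi_s|n-n'|},\qquad s=x,y .
\end{split}
\end{equation}
Here, $\Gamma_s$ are the decay rates and $\varphi_s=\omega d_s/c$ are the phases across the spacings $d_s$.
They are evaluated at the photon frequency $\omega$, so no Markov approximation is involved.
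We exclude the exact Bragg points $\sin\varphi_s=0$ and write $\delta=\omega-\omega_0$.
We call this system an \emph{open array}, and a \emph{square lattice} when $\varphi_x=\varphi_y$ as in Ref.~\cite{Ke}.

A photon entering from the left with normalized amplitudes $f_l$ has forward amplitudes $\mathbf t f$ and backward amplitudes $\mathbf r f$.
The backward probability and QGH shift, in units of $d_y$, are
\begin{equation}
S_{\bar x}=\|\mathbf r f\|^2,\quad
\Delta P_{\bar x}=\sum_l l\Big[\frac{|(\mathbf r f)_l|^2}{S_{\bar x}}-|f_l|^2\Big].
\end{equation}
Replacing $\mathbf r$ by $\mathbf t$ defines $S_x$ and $\Delta P_x$.

Every column acts on the horizontal field through the same matrix $X=\Gamma_x(\delta-H_y)^{-1}$.
The familiar solution for a chain~\cite{Sheremet} therefore extends to matrix arguments (Sec.~S1),
\begin{equation}\label{closed}
\begin{split}
\mathbf t&=e^{-iN_x\varphi_x}\mathcal D^{-1},\\
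\mathbf r&=-ie^{i\varphi_x}XU_{N_x-1}(C)\,\mathcal D^{-1},\\
\mathcal D&=T_{N_x}(C)-iYU_{N_x-1}(C).
\end{split}
\end{equation}
Here, $C=\cos\varphi_x+X\sin\varphi_x$, $Y=\sin\varphi_x-X\cos\varphi_x$, and $T_n,U_n$ are Chebyshev polynomials.
Below, $J$ denotes the mirror matrix, $J\ket l=\ket{\bar l}$ with $\bar l=N+1-l$.

\emph{Single-port injection: backward scattering.}
We begin with $f=\ket l$.
Because $\Delta P_{\bar x}$ is conditioned on reflection, a large value is useful only if $S_{\bar x}$ is appreciable.
Our first result is that every open array satisfies
\begin{equation}\label{law}
S_{\bar x}|\Delta P_{\bar x}|\le \mathcal F(S_{\bar x})\,N+67\sqrt N
\end{equation}
for every port and frequency, where
\begin{equation}
\mathcal F(S)=\begin{cases}1/4,&S\le1/2,\\ S(1-S),&S\ge 1/2.\end{cases}
\end{equation}
More precisely, the probability of leaving backward more than $D\ge1$ rows from the input is at most $\mathcal F(S_{\bar x})+33/\sqrt D$ (Sec.~S2).

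The origin of this law is geometric.
At any real frequency, the reflection coefficient of a uniform chain lies in a disk of radius $1/2$.
The center of this disk has modulus $1/2$, varies simply with frequency, and does not depend on the length of the chain.
In the 2D array, the center can move the photon only to nearby rows.
All distant reflection comes from the remainder, whose amplitude is at most $1/2$.

The bound is asymptotically attained by the square lattice itself (Sec.~S3).
Close to Bragg spacing, the lattice acts as a dielectric slab with a different refractive index for each transverse mode.
These indices are generically incommensurate, so the slab thickness can set all modal phases independently.
The same use of Kronecker's theorem is known from state transfer in spin chains~\cite{Godsil}.
For any $0<S<1$, injection at $l=1$ can then give
\begin{equation}\label{attain}
S_{\bar x}=S+O(1/N),\quad S_{\bar x}\Delta P_{\bar x}=S(1-S)N+O(1).
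\end{equation}
One can also approach $\mathbf r=-(I-J)/2$ up to a phase, which gives $S_{\bar x}\Delta P_{\bar x}\to(N-1)/4$.
Hence,
\begin{equation}\label{quarter}
\frac{N-1}{4}\le\sup S_{\bar x}|\Delta P_{\bar x}|\le\frac N4+67\sqrt N ,
\end{equation}
whether the supremum is taken over square lattices or over all open arrays with $N$ rows.
The backward shift can thus be a finite fraction of the array width, but not when the reflection is nearly total.

\emph{Single-port injection: forward scattering.}
The slab construction can also make every transverse mode transparent, with a transmission sign equal to its parity.
This is the standard condition for mirror inversion~\cite{Yung}, and it gives $\mathbf t\to J$ up to a phase.
Since no shift exceeds $N-1$, square lattices obey
\begin{equation}\label{forward}
\sup S_x|\Delta P_x|=N-1 .
\end{equation}

That argument does not control the number of columns.
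A compact design exists if the two spacings may differ.
We take $N_x=N$, $\delta=0$, and phases on opposite sides of a Bragg point, $\varphi_x=\alpha$ and $\varphi_y=-\beta$ modulo $2\pi$, with $0<\beta<\alpha<\pi$.
We impose
\begin{equation}\label{match}
\Gamma_x\tan(\alpha/2)=\Gamma_y\tan(\beta/2).
\end{equation}
For small $\alpha$, the subradiant spectrum of a column is then almost the negative of that of a row.
All dark transverse modes become resonant at one frequency, each with a longitudinal mode of the same parity.
We prove the operator-norm bound (Sec.~S4)
\begin{equation}\label{image}
\big\|e^{iN\alpha}\mathbf t-J\big\|\le3N\alpha+5\sqrt{\Gamma_x/\Gamma_y}.
\end{equation}
A uniform array with all ends open therefore sends every port $l$ to $\bar l$, and preserves superpositions of ports.
For even $N$, half of this array approaches $\mathbf r=-(I-J)/2$, so $N/2$ columns suffice for the lower bound in Eq.~\eqref{quarter}.

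\emph{Deterministic shift.}
The small parameters in Eq.~\eqref{image} are not needed if the columns are closed.
We consider the square lattice with $\varphi_x=\varphi_y=\pi/2$, $\Gamma_x=\Gamma_y=\Gamma$ and $\delta=0$.
At $l=0$ and $l=N+1$, we add atoms coupled only to the vertical waveguides, which act as perfect mirrors~\cite{Shen}.
The horizontal field $u_{j,l}$ then obeys
\begin{equation}\label{wave}
u_{j+1,l}+u_{j-1,l}+u_{j,l+1}+u_{j,l-1}=0,
\end{equation}
with $u_{j,0}=u_{j,N+1}=0$.
This is also the equation of a quarter-wave transmission-line mesh~\cite{Johns,Feigenbaum}.
Every solution reappears inverted after $N+1$ columns.
Because this holds for two consecutive values of $j$, a purely incoming wave becomes a purely outgoing one.
For $N_x=N+1$, we obtain exactly (Sec.~S5)
\begin{equation}\label{exact}
\mathbf t=i^{N-1}J,\qquad \mathbf r=0 .
\end{equation}
Unlike paraxial self-imaging in multimode waveguides~\cite{Soldano}, this image is exact for an input confined to one site.
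For even $N$, we may instead use $N/2$ columns and end each row with a mirror atom.
This gives $\mathbf r=-iJ$, the maximal backward shift with unit probability.

Two transmitting devices in series, with $N$ and $N+p$ rows, map $l\to l+p$ for all $N$ inputs.
Even the central port, which has no shift in a symmetric array~\cite{Ke}, is then displaced with certainty.

The device of Eq.~\eqref{exact} tolerates loss and finite bandwidth.
Its dwell time for port $l$ is exactly
\begin{equation}\label{dwell}
\tau_l=(2l\bar l-N)/\Gamma .
\end{equation}
If every atom has an extra amplitude decay rate $\gamma$, the photon reaches $\bar l$ with probability at least $1-2\gamma\tau_l$.
Without loss, and in the Markov approximation, a Gaussian pulse of spectral standard deviation $\sigma_\omega$ is transferred with fidelity at least $1-2\sigma_\omega\tau_l$.
The largest shift, $N-1$, has $\tau_1=N/\Gamma$.

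No layout can reverse the ports with fewer columns.
Adapting Miller's count of channels through a transverse aperture~\cite{Miller}, we find that any choice of atomic positions, frequencies, couplings and losses obeys (Sec.~S6)
\begin{equation}\label{cut}
\sum_{l\le m<l'}\big(|\mathbf t_{l'l}|^2+|\mathbf t_{ll'}|^2+|\mathbf r_{l'l}|^2\big)\le N_x
\end{equation}
for each $m$.
For even $N$, the worst-port probability of reaching $\bar l$ is therefore at most $N_x/N$ in transmission and $2N_x/N$ in reflection.
The $N$ columns of Eq.~\eqref{image} and the $N/2$ columns of the reflecting device are both optimal.

\emph{Multiple-port injection.}
We return to the open square lattice, with the parameters of Eq.~\eqref{wave} and no mirror atoms.
Its isofrequency contour is a square, a shape known to produce self-collimation and directional emission~\cite{Kosaka,Galve}.
At transverse wave vector $\pi/2$, the lattice is also impedance matched to the rows outside it.
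Let $f_l=i^l\Psi_l$, with any normalized envelope supported in $1\le l\le N-N_x-1$, and let $f'_l=i^l\Psi_{l-N_x}$ be its translate.
We prove (Sec.~S7)
\begin{equation}\label{beam}
|\braket{f'|\mathbf t|f}|^2\ge1-2\sum_{l\in\mathbb Z}|\Psi_l-\Psi_{l-1}|^2 .
\end{equation}
For a Gaussian of width $\sigma\gg1$, the right side is about $1-1/(2\sigma^2)$.
It does not depend on $N_x$, so the shift can exceed the width of the wavepacket by any factor at fixed fidelity.
The opposite wave vector gives the opposite shift.

\emph{Discussions.}
We have found the largest probability-weighted QGH shift of a uniform open array: $N-1$ in transmission, and asymptotically $N/4$ in reflection.
The subradiant enhancement seen in Ref.~\cite{Ke} can thus be pushed to the scale of the whole array, and atomic mirrors make it deterministic.

These results have limits.
The constant in Eq.~\eqref{law} is not optimized, so the upper bound is informative only for very large $N$, whereas the constructions apply to small arrays as well.
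For $S_{\bar x}<1/2$, we have not determined the optimum at fixed probability, which lies between $S_{\bar x}(1-S_{\bar x})N$ and $N/4$ to leading order.
The near-Bragg designs rely on narrow resonances, so the quarter-wave devices are better suited to experiments.
Disorder and photon-photon interactions remain to be studied, and the exact field patterns found here offer a starting point.

\onecolumngrid
\clearpage
\begin{center}\textbf{\large Supplemental Materials}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{S1. Field equations and closed-form scattering matrix}

In this section, we derive Eq.~\eqref{closed} and collect the identities used later.
Let $Q_{j,l}$ be the excitation amplitude, and let $u_{j,l}$ and $v_{j,l}$ be the horizontal and vertical fields, normalized to photon flux.
Each field is an incident wave plus a radiated wave,
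\begin{equation}
u_{j,l}=u^{\rm in}_{j,l}-i\sqrt{\Gamma_x}\sum_{j'}e^{i\varphi_x|j-j'|}Q_{j',l},\qquad
v_{j,l}=v^{\rm in}_{j,l}-i\sqrt{\Gamma_y}\sum_{l'}e^{i\varphi_y|l-l'|}Q_{j,l'} .
\end{equation}
The Green function solution of Ref.~\cite{Ke} is $(\omega-H_{\rm eff})Q=\sqrt{\Gamma_x}u^{\rm in}+\sqrt{\Gamma_y}v^{\rm in}$.
Taking second differences, we rewrite it as
\begin{equation}\label{field}
\begin{aligned}
\delta\, Q_{j,l}&=\sqrt{\Gamma_x}\,u_{j,l}+\sqrt{\Gamma_y}\,v_{j,l},\\
u_{j+1,l}+u_{j-1,l}-2\cos\varphi_x\,u_{j,l}&=2\sqrt{\Gamma_x}\sin\varphi_x\,Q_{j,l},\\
v_{j,l+1}+v_{j,l-1}-2\cos\varphi_y\,v_{j,l}&=2\sqrt{\Gamma_y}\sin\varphi_y\,Q_{j,l}.
\end{aligned}
\end{equation}
Conversely, since $\sin\varphi_s\ne0$, any solution of Eq.~\eqref{field} continued outside the array by free waves is a scattering state.
Its incoming and outgoing amplitudes are related by
\begin{equation}\label{Smat}
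\mathcal S=1-iW(\omega-H_{\rm eff})^{-1}W^\dagger,\qquad W^\dagger W=i(H_{\rm eff}-H_{\rm eff}^\dagger).
\end{equation}
The rows of $W$ are $\sqrt{\Gamma_x}e^{\mp i\varphi_xj}$ on each horizontal waveguide and $\sqrt{\Gamma_y}e^{\mp i\varphi_yl}$ on each vertical one.
The second identity makes $\mathcal S$ unitary.

Let $K$ be the $N\times N$ matrix with ones next to the diagonal and zeros elsewhere, and let $E={\rm diag}(1,0,\dots,0,1)$.
The known tridiagonal inverse~\cite{Sheremet,Ke} reads
\begin{equation}\label{inv}
H_y^{-1}=\frac{A-2\cos\varphi_y}{2\Gamma_y\sin\varphi_y},\qquad A=K+e^{i\varphi_y}E .
\end{equation}
An eigenvector of $A$ with a real eigenvalue would vanish at $l=1$, and hence everywhere.
The spectrum of $H_y$, and likewise that of $H_x$, therefore lies in the open lower half-plane.

Without vertical input, Eq.~\eqref{field} gives $\sqrt{\Gamma_x}Q_j=Xu_j$, where $Q_j$ and $u_j$ are vectors over the rows.
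The right- and left-moving amplitudes just behind successive columns are then related by
\begin{equation}\label{transfer}
\mathcal M=\begin{pmatrix}(1-iX)e^{i\varphi_x}&-iXe^{-i\varphi_x}\\ iXe^{i\varphi_x}&(1+iX)e^{-i\varphi_x}\end{pmatrix},\qquad
\mathcal M^{N_x}=\begin{pmatrix}T+iYU&-iXe^{-i\varphi_x}U\\ iXe^{i\varphi_x}U&T-iYU\end{pmatrix},
\end{equation}
with $T=T_{N_x}(C)$ and $U=U_{N_x-1}(C)$.
The second formula holds because the blocks commute, the block determinant is $1$, and the block trace is $2C$.
Solving $\mathcal M^{N_x}(I,\mathbf r)^{\mathsf T}=(e^{iN_x\varphi_x}\mathbf t,0)^{\mathsf T}$ gives Eq.~\eqref{closed}.

Thus, $e^{-i\varphi_x}\mathbf r=\tilde r(\delta-H_y)$, where $\tilde r(z)=-iXU/\mathcal D$ is the scalar function obtained with $X=\Gamma_x/z$.
The poles of $\tilde r$ and of $1/\mathcal D$ are eigenvalues of $H_x$, so none lies in the closed upper half-plane.
For real $z$, we have
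\begin{equation}\label{scalar}
Y^2-X^2=1-C^2,\qquad |\mathcal D|^2=1+X^2U^2,\qquad
\frac1{\tilde r}=w+i\frac{T}{XU},\qquad w=\frac YX=\frac{z\sin\varphi_x}{\Gamma_x}-\cos\varphi_x .
\end{equation}
In particular, $|\tilde r|\le1$.

\section{S2. Upper bound on the backward shift}

Here, we prove Eq.~\eqref{law}.
Adding $\pi$ to either phase changes no probability, so we take $0<\varphi_x,\varphi_y<\pi$.
We fix the input $\ket l$ and an integer $1\le D\le N$.
Let $\Pi$ project onto the rows with $|l'-l|>D$, and let $P_D=\|\Pi\mathbf r\ket l\|^2$.

\emph{A disk containing the reflection coefficient.}
For real $z$, we define
\begin{equation}
2b=\begin{cases}{\rm sgn}\,w,&|w|\ge1,\\ w-i\sqrt{1-w^2},&|w|<1,\end{cases}
\end{equation}
so that $|b|=1/2$.
We claim that
\begin{equation}\label{disk}
|\tilde r|^2\le2\,{\rm Re}(b^*\tilde r).
\end{equation}
For $\tilde r\ne0$, this is the statement ${\rm Re}(2b/\tilde r)\ge1$.
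If $|w|\ge1$, it follows at once from ${\rm Re}(1/\tilde r)=w$.
If $|w|<1$, then $|C|>1$, and $T/U$ has the sign of $C$.
Since $C/X=(1+w\cos\varphi_x)/\sin\varphi_x>0$, Eq.~\eqref{scalar} gives ${\rm Im}(1/\tilde r)>0$.
The bound $|\tilde r|\le1$ then gives ${\rm Im}(1/\tilde r)\ge\sqrt{1-w^2}$.
Hence, ${\rm Re}(2b/\tilde r)=w^2+\sqrt{1-w^2}\,{\rm Im}(1/\tilde r)\ge1$.

\emph{Passing to real frequencies.}
The matrix $H_y$ is not normal, so Eq.~\eqref{disk} cannot be applied to its eigenvalues.
We use instead the standard dilation of a dissipative operator~\cite{Nagy}, which is explicit here.
Define $V:\mathbb C^N\to L^2(\mathbb R;\mathbb C^N)$ by $(V\psi)(\lambda)=\sqrt{\sin\varphi_y/\pi}\,E(\lambda-A^\dagger)^{-1}\psi$.
For a function $F(\lambda)$ acting by multiplication,
\begin{equation}\label{poisson}
V^\dagger FV=\frac1{2\pi i}\int_{\mathbb R}F(\lambda)\big[(\lambda-A)^{-1}-(\lambda-A^\dagger)^{-1}\big]d\lambda .
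\end{equation}
The spectrum of $A$ lies in the upper half-plane, and the bracket decays as $\lambda^{-2}$.
Closing the contour gives $V^\dagger FV=F(A)$ for every $F$ that is analytic in the closed upper half-plane and grows at most logarithmically.
The choice $F=1$ shows that $V$ is an isometry.

By Eq.~\eqref{inv}, $\delta-H_y=z(A)$ with $z(\lambda)=\delta-2\Gamma_y\sin\varphi_y/(\lambda-2\cos\varphi_y)$.
This M\"obius map preserves the upper half-plane.
Regarding $\tilde r$ and $b$ as functions of $\lambda$, we obtain $e^{-i\varphi_x}\mathbf r=V^\dagger\tilde rV$.
As $\lambda$ crosses the real line, $w$ passes at most once through each value, including infinity.
The function $b$ traces at most a semicircle of radius $1/2$ and makes one jump of size $1$.
Its total variation is therefore at most $1+\pi/2$.

\emph{Locality of a step function.}
Let $\Theta$ be the indicator function of $\lambda<\lambda_0$.
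We show that, for every real $\lambda_0$,
\begin{equation}\label{step}
\|\Pi V^\dagger\Theta V\ket l\|\le3.17/\sqrt D .
\end{equation}
A point of the lower half-plane can be written as $\lambda'=2\cos k$, with $k=k_0+i\kappa$, $0<k_0<\pi$ and $\kappa>0$.
We set $\zeta=e^{ik}$ and $R=(e^{i\varphi_y}-\zeta)/(1-e^{i\varphi_y}\zeta)$.
Both $\zeta$ and $e^{i\varphi_y}$ lie in the upper half-plane, so $|R|\le1$.
The solutions of the recurrence that satisfy the lower and upper boundary conditions are $\zeta^{-m}(1+R\zeta^{2m-1})$ and $\zeta^{m}(1+R\zeta^{2(N-m)+1})$, respectively.
Their Wronskian is $(\zeta-\zeta^{-1})(1-R^2\zeta^{2N})$, which gives
\begin{equation}\label{res}
\big|(A-\lambda')^{-1}_{mm'}\big|\le\frac{2e^{-\kappa|m-m'|}}{|\sin k|\,(1-e^{-2N\kappa})}.
\end{equation}

We choose $\lambda_1=\lambda_0-i\varepsilon$ with $\kappa\ge1/N$ and approximate $\Theta$ by $\Theta_\varepsilon=\pi^{-1}{\rm Im}\log(\lambda-\lambda_1)$.
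The matrix $V^\dagger\Theta_\varepsilon V$ equals $[\log(A-\lambda_1)-\log(A-\lambda_1)^\dagger]/(2\pi i)$.
Off-diagonal elements of $\log(A-\lambda')$ vanish at infinity, and its derivative is $-(A-\lambda')^{-1}$.
We integrate Eq.~\eqref{res} from $\lambda_1$ to infinity at fixed $k_0$, using $|d\lambda'|=2|\sin k|\,d\kappa$.
For $m\ne m'$, this yields
\begin{equation}
|(V^\dagger\Theta_\varepsilon V)_{mm'}|\le\frac{4}{\pi(1-e^{-2})|m-m'|}\le\frac{1.48}{|m-m'|},
\qquad\text{so}\qquad
\|\Pi V^\dagger\Theta_\varepsilon V\ket l\|\le1.48\sqrt{2/D}.
\end{equation}

It remains to bound the difference $\Theta-\Theta_\varepsilon$.
If $|\lambda_0|\ge2\cosh(1/N)$, every $\varepsilon>0$ is allowed, and its contribution vanishes as $\varepsilon\to0$ by dominated convergence.
Otherwise, we choose $\kappa=1/N$, so that $\varepsilon=2\sin k_0\sinh\kappa$ and $|\sin k|\ge\sin k_0\cosh\kappa$.
We have $|\Theta-\Theta_\varepsilon|\le\varepsilon/(2|\lambda-\lambda_1|)$ and $\varepsilon/|\lambda-\lambda_1|^2=-{\rm Im}(\lambda-\lambda_1)^{-1}$.
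Equations~\eqref{poisson} and~\eqref{res} then give
\begin{equation}
\|(\Theta-\Theta_\varepsilon)V\ket l\|^2\le\frac\varepsilon4\big|(A-\lambda_1)^{-1}_{ll}\big|\le\frac{\tanh(1/N)}{1-e^{-2}}\le\frac{1.16}{D}.
\end{equation}
Adding the two contributions proves Eq.~\eqref{step}.

The function $b$ is a constant plus a superposition of steps with total weight at most $1+\pi/2$.
The constant is removed by $\Pi$, so
\begin{equation}
\epsilon_D\equiv\|\Pi V^\dagger bV\ket l\|\le8.2/\sqrt D .
\end{equation}

\emph{The trade-off.}
Let $\psi=\tilde rV\ket l$ and $S'=\|\psi\|^2$, so that $S_{\bar x}\le S'\le1$.
The projector $V\Pi V^\dagger$ splits $\psi$ into parts of squared norms $P_D$ and $S'-P_D$.
It splits $bV\ket l$ into parts of norms $\epsilon_D$ and at most $1/2$.
Equation~\eqref{disk} and the Cauchy-Schwarz inequality give
\begin{equation}
S'\le2\,{\rm Re}\braket{bVl|\psi}\le2\epsilon_D\sqrt{P_D}+\sqrt{S'-P_D}\le 2\epsilon_D+\sqrt{S'-P_D}.
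\end{equation}
If $S'\ge2\epsilon_D$, squaring gives $P_D\le S'(1-S')+4\epsilon_D$.
The same bound is immediate if $S'<2\epsilon_D$, because $P_D\le S'$.
Since $\mathcal F(S)$ is the maximum of $S'(1-S')$ over $S\le S'\le1$, we conclude that
\begin{equation}
P_D\le\mathcal F(S_{\bar x})+33/\sqrt D .
\end{equation}
Finally,
\begin{equation}
S_{\bar x}|\Delta P_{\bar x}|\le\sum_{l'}|l'-l|\,|\mathbf r_{l'l}|^2\le1+\sum_{D=1}^{N-2}P_D\le\mathcal F(S_{\bar x})N+67\sqrt N ,
\end{equation}
which is Eq.~\eqref{law}.

\section{S3. Saturation by the square lattice}

We now prove Eqs.~\eqref{attain}--\eqref{forward} with $\varphi_x=\varphi_y=\varphi$ modulo $2\pi$ and fixed $N$.
The matrix $L=2-K-E$ has the orthonormal eigenvectors and eigenvalues
\begin{equation}\label{modes}
\phi_n(l)\propto\cos[k_n(l-\tfrac12)],\qquad \lambda_n=4\sin^2(k_n/2),\qquad k_n=\pi n/N,\qquad n=0,\dots,N-1 .
\end{equation}
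They satisfy $J\phi_n=(-1)^n\phi_n$.
We fix $\mu,\theta>0$, set $h=2/\lambda_1$, and choose
\begin{equation}
\Gamma_x/\Gamma_y=\mu\varphi^2,\qquad \delta=-2h\Gamma_y\sin\varphi,\qquad N_x=\lfloor\theta/\varphi\rfloor .
\end{equation}
As $\varphi\to0^+$, we have $A-2\cos\varphi\to-L$, and Eq.~\eqref{inv} gives $X/\varphi\to-(\mu/2)L(hL-1)^{-1}$.
We define $\hat\nu^2=1+\mu L(hL-1)^{-1}$, so that $C=1-\varphi^2[\hat\nu^2+o(1)]/2$ and $Y/\varphi\to(1+\hat\nu^2)/2$.
The eigenvalues of $\hat\nu$ are $\nu_0=1$ and $\nu_n=\sqrt{1+\mu\sigma_n}$, where the numbers $\sigma_n=\lambda_n/(h\lambda_n-1)$ with $n\ge1$ are positive and distinct.

For a scalar $\nu$, we have $T_{N_x}(1-\varphi^2\nu^2/2)\to\cos\theta\nu$ and $\varphi U_{N_x-1}(1-\varphi^2\nu^2/2)\to\sin(\theta\nu)/\nu$.
The convergence is locally uniform in complex $\nu^2$, so it also holds for matrix arguments.
Apart from the overall phases in Eq.~\eqref{closed}, $\mathbf t$ and $\mathbf r$ therefore converge to matrices that are diagonal in the basis $\phi_n$, with entries
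\begin{equation}\label{slab}
\tilde t_n=\Big[\cos\vartheta_n-i\frac{\nu_n^2+1}{2\nu_n}\sin\vartheta_n\Big]^{-1},\qquad
\tilde r_n=i\frac{\nu_n^2-1}{2\nu_n}\sin\vartheta_n\,\tilde t_n,\qquad \vartheta_n=\theta\nu_n .
\end{equation}

For all but countably many $\mu$, the $\nu_n$ are linearly independent over the rationals.
To see this, consider $m_0+\sum_{n\ge1}m_n\sqrt{1+\mu\sigma_n}$ with integer coefficients, at least one $m_n$ with $n\ge1$ being nonzero.
Its derivative diverges at the branch point closest to $\mu=0$.
It is thus a nonzero analytic function of $\mu$ and has countably many positive zeros.
Kronecker's theorem states that, for rationally independent $\nu_n$, the ray $\{\theta(\nu_0,\dots,\nu_{N-1}):\theta>0\}$ is dense in the torus $(\mathbb R/2\pi\mathbb Z)^N$.
We may therefore approximate any prescribed phases $\vartheta_n$, by choosing first $\mu$, then $\theta$, and then $\varphi$.

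We use three choices.
(i) The phases $\vartheta_n=n\pi$ give $\tilde t_n=(-1)^n$.
Hence, $\mathbf t$ approaches $J$ up to a phase, which proves Eq.~\eqref{forward}.

(ii) We take $\vartheta_n=0$ for even $n$ and $\vartheta_n=\pi/2$ for odd $n$.
As $\mu\to\infty$, the reflection matrix approaches $-(I-J)/2$.
Together with Sec.~S2, this proves Eq.~\eqref{quarter}.

(iii) For $n\ge1$, Eq.~\eqref{slab} gives ${\rm Re}(1/\tilde r_n)=-(\nu_n^2+1)/(\nu_n^2-1)$, which tends to $-1$ as $\mu\to\infty$.
The imaginary part of $1/\tilde r_n$ can be set freely by $\vartheta_n$.
We can thus approach $\tilde r_n=-S+i(-1)^n\sqrt{S(1-S)}$ for all $n\ge1$, while $\tilde r_0=0$.
For injection at $l=1$, the reflection probability approaches $S(1-1/N)$.
The reflected state approaches $-S\ket1+i\sqrt{S(1-S)}\ket N$ plus a vector whose entries all have modulus $\sqrt S/N$.
This proves Eq.~\eqref{attain}.

\section{S4. Mirror imaging in an open $N\times N$ array}

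To prove Eq.~\eqref{image}, we construct an exact scattering state with small extra inputs and then use unitarity.
Let $g=\Gamma_x/\Gamma_y$.
The left side of Eq.~\eqref{image} is at most $2$, so we may assume $N\alpha\le1$ and $g\le1/4$.
In particular, $\alpha\le1/2$.

At $\delta=0$, Eq.~\eqref{field} gives $v=-\sqrt g\,u$.
With Eq.~\eqref{match}, it reduces to
\begin{equation}
u_{j+1,l}+u_{j-1,l}-2\cos\alpha\,u_{j,l}=\rho^2\big(u_{j,l+1}+u_{j,l-1}-2\cos\beta\,u_{j,l}\big),\qquad \rho=\frac{\cos(\alpha/2)}{\cos(\beta/2)}<1 .
\end{equation}
We expand a normalized input as $f=\sum_nc_n\phi_n$, with the modes of Eq.~\eqref{modes}, and take
\begin{equation}
u_{j,l}=\sum_nc_n\phi_n(l)\psi_n(j),\qquad \psi_n(j)=a_ne^{iq_nj}+a'_ne^{-iq_nj},\qquad \cos\frac{q_n}2=\rho\cos\frac{k_n}2 .
\end{equation}
The coefficients are fixed by $\psi_n(0)=1$ and $\psi_n(1)=e^{i\alpha}$.
This is an exact solution whose input on the left is $f$.

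\emph{Right boundary.}
We apply Eq.~\eqref{transfer} to each mode with $C=\cos q_n$.
The outgoing amplitude at $j=N$ is $\cos Nq_n+i\xi_n\sin Nq_n$, and the extra incoming amplitude has modulus at most $\xi_n|\sin Nq_n|$, where
\begin{equation}
\xi_n=\frac{1-\cos q_n\cos\alpha}{\sin q_n\sin\alpha}=\frac12\Big[\frac{\tan(q_n/2)}{\tan(\alpha/2)}+\frac{\tan(\alpha/2)}{\tan(q_n/2)}\Big]\ge1 .
\end{equation}
Let $\eta_n=q_n-k_n>0$.
The concavity of the sine gives
\begin{equation}
(\rho^{-1}-1)\cos\frac{q_n}2=\int_{k_n/2}^{q_n/2}\sin s\,ds\ge\frac{\eta_n}4\sin\frac{q_n}2 .
\end{equation}
Hence, $\eta_n\tan(q_n/2)\le4[\sec(\alpha/2)-1]=4\tan(\alpha/2)\tan(\alpha/4)$.
We also have $\eta_n\le2\tan(q_n/2)$.
These two bounds yield
\begin{equation}\label{eta}
\eta_n\le\xi_n\eta_n\le2\tan(\alpha/4)+\tan(\alpha/2)\le1.03\,\alpha .
\end{equation}
Since $Nq_n=n\pi+N\eta_n$, the outgoing amplitude differs from $(-1)^n$ by at most $(N\eta_n)^2/2+N\xi_n\eta_n\le1.57N\alpha$.
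The extra input on the right has norm at most $1.03N\alpha$.

\emph{Vertical ports.}
Our solution has $v_{j,0}=v_{j,1}$, so the incoming amplitude at the bottom of column $j$ has modulus $\sqrt g\,|u_{j,1}|/[2\cos(\beta/2)]$.
The same holds at the top with $u_{j,N}$.
The initial conditions give
\begin{equation}
|a'_n|\le|a_n|=\frac{\cos(\alpha/2)}{2\cos(q_n/2)}+\frac{\sin(\alpha/2)}{2\sin(q_n/2)} .
\end{equation}
Because $\sin^2(q_n/2)\ge1-\rho^2=(1-g^2)\sin^2(\alpha/2)$, we obtain $|a_n|\cos(k_n/2)\le1.02$.
Moreover, $|\phi_n(1)|=|\phi_n(N)|\le\sqrt{2/N}\cos(k_n/2)$.

The $N\times N$ matrix $e^{\pm ik_nj}$ is part of a $2N$-point Fourier matrix, so its norm is at most $\sqrt{2N}$.
Following the argument of Ref.~\cite{Duffin}, we expand $e^{\pm i\eta_n[j-(N+1)/2]}$ in a power series.
This bounds the norm of the matrix $e^{\pm iq_nj}$ by $\sqrt{2N}e^{N\max_n\eta_n/2}\le1.68\sqrt{2N}$.
Therefore,
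\begin{equation}
\Big(\sum_{j=1}^N|u_{j,1}|^2\Big)^{1/2}\le2\times1.02\times\sqrt{2/N}\times1.68\sqrt{2N}\le6.9,
\end{equation}
and likewise at $l=N$.
Since $\cos(\beta/2)\ge0.99$, the total vertical input has norm at most $5\sqrt g$.

By unitarity, removing the extra inputs changes the output by at most their norm.
We arrive at
\begin{equation}
\|e^{iN\alpha}\mathbf tf-Jf\|\le(1.57+1.03)N\alpha+5\sqrt g,
\end{equation}
which proves Eq.~\eqref{image}.

\emph{Half of the array.}
For even $N$ and $N_x=N/2$, we first let $g\to0$ at fixed $\alpha$.
Equation~\eqref{inv} shows that $C$ becomes diagonal in the basis $\phi_n$, with entries $\cos q_n$.
We then let $\alpha\to0$.
For even $n$, Eq.~\eqref{eta} gives $|\tilde r_n|\le N_x\xi_n\eta_n\to0$.
For odd $n$, we have $T\to0$, $|XU|\to\infty$ and $w\to-1$, so Eq.~\eqref{scalar} gives $\tilde r_n\to-1$.
Thus, $\mathbf r\to-(I-J)/2$.

\section{S5. Exact imaging with mirror atoms}

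We take $\varphi_x=\varphi_y=\pi/2$, $\Gamma_x=\Gamma_y=\Gamma$, $\delta=0$ and $M=N+1$.
Equation~\eqref{field} gives $v=-u$ at the nodes and reduces to Eq.~\eqref{wave}.
For a mirror atom, its first line reads $v=0$.
The field beyond that atom can be set to zero, and the third line then fixes $Q_{j,0}=v_{j,1}/(2\sqrt\Gamma)$, and similarly at $l=M$.

\emph{Transmission.}
In this section, the transverse modes are $\phi_n(l)=\sqrt{2/M}\sin k_nl$, with $k_n=\pi n/M$ and $n=1,\dots,N$.
They satisfy $J\phi_n=(-1)^{n+1}\phi_n$.
Equation~\eqref{wave} gives the longitudinal wave vectors $q_n=\pi-k_n$, so $e^{\pm iq_nM}=(-1)^{M-n}$.
Every solution therefore obeys
\begin{equation}\label{revival}
u_{j+M}=(-1)^NJu_j .
\end{equation}
We choose the purely incoming data $u_0=f$ and $u_1=if$.
Then $u_M=(-1)^NJf$ and $u_{M+1}=iu_M$, which is a purely outgoing wave behind column $M$.
Hence, $\mathbf r=0$ and $i^M\mathbf t=(-1)^NJ$, which is Eq.~\eqref{exact}.

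\emph{Reflection.}
For even $N$, the combination $u'_j=u_j-u_{M+1-j}$ also solves Eq.~\eqref{wave}.
It vanishes at $j=N/2+1$, as required by mirror atoms coupled only to the rows at that position.
For $j=0,1$, Eq.~\eqref{revival} gives $u'_j=i^jf-i^{-j}\,iJf$.
Thus, $\mathbf r=-iJ$.

\emph{Dwell time.}
For the transmitting device, let $\tau_l=\|Q\|^2$ for unit flux into port $l$.
The longitudinal profile of mode $n$ is
\begin{equation}
\psi_n(j)=\frac{i\sin q_nj-\sin q_n(j-1)}{\sin q_n},\qquad \sum_{j=1}^M|\psi_n(j)|^2=\frac{M}{\sin^2k_n},
\end{equation}
and its excitation amplitude is $\cos q_n\,\psi_n(j)/\sqrt\Gamma$.
The atoms at the nodes therefore contribute
\begin{equation}
\frac M\Gamma\sum_n\phi_n(l)^2\cot^2k_n=\frac M\Gamma\bra l\big[(2-K)^{-1}+(2+K)^{-1}-1\big]\ket l=\frac{2l\bar l-M}{\Gamma}.
\end{equation}
Here, we used the fact that both inverses have the diagonal elements $l\bar l/M$.
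Orthogonality of the sines gives $\sum_{j=1}^M|u_{j,1}|^2=\sum_{j=1}^M|u_{j,N}|^2=2$.
Each row of mirror atoms thus adds $1/(2\Gamma)$, which proves Eq.~\eqref{dwell}.

\emph{Loss.}
Let $B=\omega_0-H_{\rm eff}$, with the mirror atoms included.
This matrix is symmetric, and $(B-B^\dagger)/2i\ge0$.
Consequently, $\|(B+i\gamma)\psi\|\ge\|B\psi\|$ for all $\psi$, and $\|(B+i\gamma)^{-1}B\|\le1$.
Let $s=BQ$ and $s'=BQ'$ be the source vectors for injection into port $l$ from the left and port $\bar l$ from the right.
By symmetry, $\|Q\|^2=\|Q'\|^2=\tau_l$.
Loss changes the amplitude $\mathbf t_{\bar ll}$ by
\begin{equation}
\big|s'^{\mathsf T}(B+i\gamma)^{-1}s-s'^{\mathsf T}Q\big|=\gamma\big|Q'^{\mathsf T}(B+i\gamma)^{-1}BQ\big|\le\gamma\tau_l .
\end{equation}
Hence, $|\mathbf t_{\bar ll}|^2\ge1-2\gamma\tau_l$.

\emph{Bandwidth.}
In the Markov approximation, $B$ and $W$ do not depend on frequency.
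Equation~\eqref{Smat} then gives $[\mathcal S(\delta)-\mathcal S(0)]\ket l=i\delta\,W(\delta+B)^{-1}Q$.
By Parseval's identity and the second relation in Eq.~\eqref{Smat},
\begin{equation}
\int\frac{d\delta}{2\pi}\|W(\delta+B)^{-1}Q\|^2=\int_0^\infty\|We^{iBt}Q\|^2dt\le\tau_l .
\end{equation}
For a normalized power spectrum $p(\delta)$, the squared distance from the ideal output is at most $2\pi\tau_l\max_\delta[\delta^2p(\delta)]$.
For a Gaussian, this equals $(2\sqrt{2\pi}/e)\sigma_\omega\tau_l<2\sigma_\omega\tau_l$.
The fidelity of two unit vectors is at least one minus their squared distance, which gives the stated bound.

\section{S6. Minimal number of columns}

Here, atoms may have arbitrary positions along the waveguides, and arbitrary frequencies, couplings and losses.
Each atom couples without chirality to at most one row and one column.
We cut the array between rows $m$ and $m+1$, and label the two sides by $\uparrow$ and $\downarrow$.
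Only the columns connect them.
Each column contributes a block of rank one, because $e^{i\omega|y-y'|/c}$ factorizes for $y>y'$.
Therefore, ${\rm rank}\,H_{\uparrow\downarrow}\le N_x$.

The Green function $G=(\omega+i0-H_{\rm eff})^{-1}$ satisfies
\begin{equation}
G_{\uparrow\downarrow}=G_{\uparrow\uparrow}H_{\uparrow\downarrow}(\omega+i0-H_{\downarrow\downarrow})^{-1}.
\end{equation}
The block of $\mathcal S$ from the lower horizontal ports to the upper ones, on both the left and the right, thus has rank at most $N_x$.
Its singular values are at most one, so the sum of its squared entries is at most $N_x$.
Since $H_{\rm eff}$ is symmetric, the right-to-left transmission matrix is $\mathbf t^{\mathsf T}$.
The block therefore contains $\mathbf t_{l'l}$, $\mathbf t_{ll'}$ and $\mathbf r_{l'l}$ as distinct entries for all $l\le m<l'$, which proves Eq.~\eqref{cut}.
Taking $m=\lfloor N/2\rfloor$ gives
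\begin{equation}
\min_l|\mathbf t_{\bar ll}|^2\le\frac{N_x}{2\lfloor N/2\rfloor},\qquad
\min_l|\mathbf r_{\bar ll}|^2\le\frac{N_x}{\lfloor N/2\rfloor}.
\end{equation}

\section{S7. Translation of a wavepacket}

We finally prove Eq.~\eqref{beam} for the open lattice.
The field $u_{j,l}=i^{j+l}\Psi_{l-j}$ solves Eq.~\eqref{wave} for any envelope.
By the support condition, it vanishes at $l=0,1,N,N+1$ for $1\le j\le N_x$.
No wave enters or leaves through a vertical port.

On the left, $u_0$ and $u_1$ give the incoming amplitudes $i^l(\Psi_l+\Psi_{l-1})/2$ and the outgoing amplitudes $i^l(\Psi_l-\Psi_{l-1})/2$.
On the right, $u_{N_x}$ and $u_{N_x+1}$ give the outgoing amplitudes $i^l(\Psi_{l-N_x}+\Psi_{l-N_x-1})/2$ and incoming amplitudes of modulus $|\Psi_{l-N_x}-\Psi_{l-N_x-1}|/2$.

Let $\Xi=\sum_l|\Psi_l-\Psi_{l-1}|^2$.
The total input of this exact solution differs from $f$ by a vector of norm $\sqrt{\Xi/2}$.
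Its total output differs from $f'$ by a vector of the same norm.
Unitarity gives $\|\mathcal Sf-f'\|^2\le2\Xi$.
Both vectors are normalized, so $|\braket{f'|\mathbf t|f}|^2\ge1-2\Xi$, which is Eq.~\eqref{beam}.

\end{document}
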